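# The classical BV formalism for higher groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini, Safronov and Schenkel computed the derived critical locus of a function on a quotient stack $[X/G]$, together with its $(-1)$-shifted symplectic form. We do this for every smooth higher Artin stack of finite type. The model is strict, has finitely many generators in each simplicial degree, and depends only on an $n$-groupoid presentation of the stack. Its symplectic form is an explicit sum of $n+1$ terms. The construction also shows that duals of VB $n$-groupoids and cotangent $n$-groupoids exist for every $n$, which was known for $n\le2$. Finally, differentiating the model gives the BV complex with ghosts for ghosts, and the van Est map is a strict morphism of $E_\infty$-algebras.

## 1. Introduction

Let $\mathbb K$ be a field of characteristic zero and let $f$ be a function on a smooth Artin stack $Y$. The derived critical locus $\mathrm{dCrit}(f)$ is the derived intersection in $T^*Y$ of the zero section and the graph of $d_{\rm dR}f$. It has a canonical $(-1)$-shifted symplectic structure [PTVV, Ca].

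### 1.1 Previous results

Let $Y=[X/G]$ with $X$ and $G$ smooth and affine. The main theorem of [BSS] states that
$$\mathrm{dCrit}(f)\simeq[Z/G],\qquad \mathcal O(Z)=\mathrm{Sym}_{\mathcal O(X)}\big(\mathcal O(X)\otimes\mathfrak g[2]\oplus T_X[1]\big),$$
with an explicit differential and an explicit symplectic form. That paper also constructs a van Est map to the perturbative BV algebra. Its authors expect this map to extend to an $\infty$-morphism of $E_\infty$-algebras.

Anel and Calaque [AC] identify $\mathrm{dCrit}(f)$ with a shifted symplectic reduction when a group acts on a derived Artin stack. Grataloup [Gr] extends the reduction picture to Lie algebroids and groupoids. Calaque and Safronov [CS] present shifted cotangent stacks by groupoid objects in derived stacks. These results are $\infty$-categorical. A general framework of shifted symplectic derived Lie $n$-groupoids is developed in [CDSZ].

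For strict models the difficulty is duality. The tangent bundles of a simplicial scheme form a simplicial scheme, but the cotangent bundles do not. The best result here is due to Ronchi [Ro]. He defines the $n$-dual of a VB $n$-groupoid and proves that it exists for $n=2$; the case $n=1$ is due to Pradines. He leaves open both existence for $n\geq3$ and the comparison with shifted cotangent stacks.

### 1.2 The model

A *smooth $n$-groupoid* is a simplicial smooth affine $\mathbb K$-scheme $X_\bullet$ whose horn maps $X_k\to X(\Lambda^k_i)$ are smooth surjections for $k\ge1$ and isomorphisms for $k>n$. Its realization $Y=|X_\bullet|$ is a smooth higher Artin stack with atlas $X_0$. Every smooth, strongly quasi-compact, geometric Artin stack arises in this way for some $n$ [P1].

Put $A_k=\mathcal O(X_k)$. A function on $Y$ is an element $f\in A_0$ whose two pullbacks to $X_1$ agree. For $\theta:[m]\to[k]$ and $x\in X_k$, write $x\theta\in X_m$, and similarly for tangent vectors. Cofaces and codegeneracies are denoted by $\partial^i$ and $\sigma^i$.

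Let $\widetilde E_k$ be the complex on $X_k$ whose fibre at $x$ is
$$\widetilde E_x^{-m}=\Big(\bigoplus_{\theta:[m]\to[k]}T_{x\theta}X_m\Big)\Big/\big\langle[\theta'\sigma^i,v\sigma^i]\big\rangle,\qquad \delta[\theta,v]=\sum_i(-1)^i[\theta\partial^i,v\partial^i].\tag{1}$$
Here $[\theta,v]$ is the vector $v$ in the summand $\theta$. Truncate it to
$$E_k=\big(\widetilde E_k^{-n}/\delta\widetilde E_k^{-n-1}\to\widetilde E_k^{-n+1}\to\dots\to\widetilde E_k^0\big).\tag{2}$$
We identify vector bundles with their modules of sections. The maps $\varphi_*[\theta,v]=[\varphi\theta,v]$ make $\widetilde E$ and $E$ cosimplicial complexes of $A$-modules.

Since $f$ is invariant, there is a chain map $df:E\to A$ given in degree $0$ by $[\theta,v]\mapsto v(f)$. Define
$$B_k=\mathrm{Sym}_{A_k}(E_k[1]),\qquad \delta(e^+)=df(e)-(\delta e)^+,\qquad Z_k=\mathrm{Spec}\,B_k,\tag{3}$$
where $e^+$ is the generator of degree $|e|-1$ corresponding to $e\in E_k$.

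Finally, put $\epsilon_m=(-1)^{m(m+1)/2}$. In étale coordinates $y^a$ on $X_m$, set
$$\lambda_m=\epsilon_m\sum_a\big[\mathrm{id}_{[m]},\partial/\partial y^a\big]^+\,d_{\rm dR}y^a\ \in\ \Omega^1_{B_m},\qquad\lambda=\lambda_0+\dots+\lambda_n.\tag{4}$$
This expression does not depend on the coordinates.

### 1.3 New results

**Theorem A.** Let $X_\bullet$ be a smooth $n$-groupoid, for any $n\geq 0$, and let $f$ be a function on $Y=|X_\bullet|$.

1. Each $E_k$ is a complex of vector bundles of finite rank, and $E_0$ is the tangent complex of $X_\bullet$. The map $Z_\bullet\to X_\bullet$ is homotopy cartesian.
2. There is a canonical equivalence $|Z_\bullet|\simeq\mathrm{dCrit}(f)$ over $Y$.
3. The canonical $(-1)$-shifted symplectic structure corresponds to the strictly closed form $\omega=d_{\rm dR}\lambda$.
4. For an action groupoid with $n=1$, the derived scheme $Z_0$ is the derived scheme $Z$ of [BSS]. There is a levelwise equivalence $Z\times G^\bullet\to Z_\bullet$ that pulls $\omega$ back to the form of [BSS].

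Thus the explicit description extends from global quotients to all smooth stacks of finite type, including those with higher gauge symmetries. Singular $Y$, which [AC] allows in the group case, is not treated here.

**Theorem B.** Let $X_\bullet$ be a smooth $n$-groupoid or a Lie $n$-groupoid.

1. Every VB $n$-groupoid over $X_\bullet$ has an $n$-dual, and this dual is a VB $n$-groupoid.
2. The $n$-dual $T^{n*}X_\bullet$ of $TX_\bullet$ is an $n$-shifted symplectic $n$-groupoid.
3. In the algebraic case $|T^{n*}X_\bullet|\simeq T^*[n]Y$, compatibly with the Liouville forms.

Let $\mathrm{BV}(f)$ be the perturbative BV algebra of the Lie $n$-algebroid of $X_\bullet$, with Liouville form $\lambda_{\rm BV}$. The definition is recalled in §5.

**Theorem C.** There are a commutative dg algebra $\mathcal B$ and canonical maps
$$\mathcal O(\mathrm{dCrit}(f))\simeq\mathrm{Tot}\,B\xrightarrow{\ \mathrm{vE}\ }\mathcal B\xleftarrow{\ \Psi\ }\mathrm{BV}(f)$$
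with the following properties.

1. $\Psi$ is a quasi-isomorphism of commutative dg algebras. On forms, $\Psi(\lambda_{\rm BV})=\mathrm{vE}(\lambda)$, so the symplectic forms correspond.
2. $\mathrm{vE}$ is a strict morphism of algebras over the surjection and Barratt–Eccles $E_\infty$-operads. The same holds for the van Est map of [BSS].

Section 6 shows that the literal generalization of [BSS], with a strict action of $X_\bullet$ on a single derived affine scheme, is false.

### 1.4 Conventions

For a cosimplicial complex $M$, put $N^kM=\bigcap_i\ker\sigma^i\subset M_k$ and $\partial=\sum(-1)^i\partial^i$. The product total complex $\mathrm{Tot}\,M$ of $NM$ has differential
$$D=\delta+(-1)^{\text{internal degree}}\,\partial,$$
as in [BSS]. It computes the homotopy limit. The de Rham differential commutes with $\delta$ and $\partial$.

We use the standard theory of derived stacks [TV]. In particular, a homotopy cartesian cosimplicial $A$-module defines an object of $\mathrm{QCoh}(Y)$. If $R$ is a strictly henselian local ring, its étale covers split, so $Y(R)\simeq|X_\bullet(R)|$.

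## 2. Chains on a simplex

This section applies both to smooth $n$-groupoids and to Lie $n$-groupoids. In the first case, points are geometric points. In the second, $A_k=C^\infty(X_k)$.

Call $L\subset\Delta^k$ a *cone with apex $i$* if it is a nonempty union of faces containing the vertex $i$. Both $\{i\}\subset L$ and $L\subset\Delta^k$ are then composites of horn fillings: adjoin the missing faces containing $i$ in order of increasing dimension.

Let $V_\bullet\to X_\bullet$ be a simplicial vector bundle. For $x\in X_k$ and $L\subset\Delta^k$, let $V_x(L)$ be the vector space of lifts of $x|_L$ to $V$. We call $V$ a *VB $n$-groupoid* if, for all $x$ and $i$,

> **(K)** the map $V_x\to V_x(\Lambda^k_i)$ is surjective for $k\ge1$ and bijective for $k>n$.

This is equivalent to the usual condition that the total space be an $n$-groupoid. Indeed, $V(\Lambda^k_i)$ is a vector bundle over $X(\Lambda^k_i)$ by induction on $k$. A bundle map over a surjective submersion is itself a surjective submersion exactly when it is fibrewise onto.

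The tangent bundle $TX_\bullet$ satisfies (K), since the maps in (K) are then the differentials of the horn maps.

Define $\widetilde E$ and $E$ by (1) and (2), with $V$ in place of $TX$. The complex $\widetilde E_k$ is the normalized chain complex of the simplicial object $m\mapsto\bigoplus_\theta\theta^*V_m$ in vector bundles on $X_k$. Its terms are direct summands of these bundles, so they are vector bundles. Let $\widetilde E_x(L)\subset\widetilde E_x$ be the subcomplex spanned by the $[\theta,v]$ with $\theta$ in $L$.

**Lemma 2.1.** If $L$ is a cone with apex $i$, then $\widetilde E_x(\{i\})\to\widetilde E_x(L)$ is a quasi-isomorphism.

*Proof.* We may use unnormalized chains. Regard $\theta$ as a nondecreasing sequence, and filter by the number $q$ of entries different from $i$. The part with $q=0$ is the complex of $\{i\}$. It suffices to show that the graded piece is acyclic for each $q\ge1$.

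Fix the subsequences $\theta'$ and $\theta''$ of entries smaller and larger than $i$. Put
$$\theta_p=(\theta',\underbrace{i,\dots,i}_{p+1},\theta''),\qquad W_p=V_{x\theta_p}\qquad(p\ge-1).$$
Since $L$ is a cone, either all or none of the $\theta_p$ lie in $L$. Deleting and repeating the entries $i$ makes $W$ an augmented simplicial vector space. Up to shifts and signs, the graded piece is a direct sum of complexes
$$\dots\to W_1\to W_0\to W_{-1}.$$

The matching map of $W$ in degree $p\ge0$ is the restriction $V_{x\theta_p}\to V_{x\theta_p}(L')$. Here $L'\subset\Delta^{p+q}$ is the union of the $p+1$ facets that omit one of the entries $i$. Since $q\geq1$, there is an entry different from $i$, and its position is an apex of $L'$. By (K), the matching map is onto.

Consequently, if all faces of $w\in W_{p-1}$ vanish, then $(w,0,\dots,0)$ is the boundary of an element of $W_p$. So the normalized augmented complex of $W$ is acyclic, and hence so is the unnormalized one. ∎

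**Lemma 2.2.** Each $E_k$ is a complex of vector bundles. The complex $E_0=\widetilde E_0$ is the normalized complex of $V|_{X_0}$. All transition maps $A_l\otimes_{A_k}E_k\to E_l$ are homotopy equivalences.

*Proof.* By definition, $\widetilde E_0$ is the normalized complex of $V|_{X_0}$. For $m\geq1$ its term of degree $-m$ is isomorphic to the kernel of a horn map in (K). It therefore vanishes for $m>n$.

The complex $\widetilde E_x(\{i\})$ is the fibre of $\widetilde E_0$ at the $i$-th vertex of $x$. By Lemma 2.1, $\widetilde E_k$ is fibrewise exact in degrees below $-n$. So the ranks of the differentials entering and leaving degree $-n-1$ have locally constant sum. Both ranks are lower semicontinuous, so both are locally constant. Hence the cokernel in (2) is a vector bundle; in the algebraic case we use that $X_k$ is reduced. Also, $\widetilde E_k\to E_k$ is a fibrewise quasi-isomorphism.

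By Lemma 2.1 and two-out-of-three, the transition maps are fibrewise quasi-isomorphisms. Their cones are bounded, fibrewise exact complexes of finitely generated projective modules, so they are contractible. ∎

The sections of the bundles $V_k^\vee$ form a cosimplicial $A$-module $V^\vee$.

**Lemma 2.3.** For every cosimplicial complex $M$ of $A$-modules there is an isomorphism of complexes
$$\mathrm{Hom}_A(\widetilde E,M)\cong\mathrm{Tot}(M\otimes_AV^\vee),\qquad\phi\mapsto\mu,\quad\mu_m=\epsilon_m\,\phi[\mathrm{id}_{[m]},-].$$
The left side consists of graded $A$-linear maps that commute strictly with the cosimplicial operators.

*Proof.* We have $[\theta,v]=\theta_*[\mathrm{id},v]$. So a cosimplicial map on unnormalized chains is the same as an arbitrary family of elements $\mu_m\in M_m\otimes V_m^\vee$ of the appropriate degrees. Such a map kills the degenerate chains exactly when it kills all $[\sigma^i,v\sigma^i]$. This says that $\sigma^i\mu_m=0$ for all $i$ and $m$.

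Let $\phi$ have degree $j$, so that $\mu_m$ has internal degree $j-m$. Since $\epsilon_m\epsilon_{m-1}=(-1)^m$, we get
$$\epsilon_m\big(\delta\phi-(-1)^j\phi\delta\big)[\mathrm{id}_{[m]},-]=\delta\mu_m+(-1)^{j-m+1}\partial\mu_{m-1}=(D\mu)_m.\qquad∎$$

## 3. Proof of Theorem A

Now take $V=TX$, so that $V^\vee=\Omega^1_A$. By Lemma 2.2, $E$ defines a perfect complex on $Y$. By Lemma 2.3, the projection $\widetilde E\to E$ corresponds to a cocycle of degree zero,
$$\tau=\big(\epsilon_m[\mathrm{id}_{[m]},-]\big)_{m\le n}\in\mathrm{Tot}(E\otimes_A\Omega^1_A).$$
We will show that $\tau$ identifies $E$ with the tangent complex $\mathbb T_Y$. The first lemma is the argument of [PTVV, Prop. 1.14], with coefficients.

**Lemma 3.1.** For $M\in\mathrm{QCoh}(Y)$, pullback of forms gives a natural equivalence
$$\Gamma(Y,M\otimes\mathbb L_Y)\xrightarrow{\ \sim\ }\operatorname{holim}_k\Gamma(X_k,M\otimes\Omega^1_{X_k}).$$

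*Proof.* For a strongly quasi-compact geometric derived stack $W$ over $Y$, put $\Phi(W)=\Gamma(W,M\otimes\mathbb L_W)$. Let $W_\bullet$ be the Čech nerve of a smooth affine atlas of $W$. By descent for quasi-coherent complexes, the cofibre of $\Phi(W)\to\operatorname{holim}\Phi(W_\bullet)$ is $\operatorname{holim}_k\Gamma(W_k,M\otimes\mathbb L_{W_k/W})$. By descent and base change, this equals
$$\operatorname{holim}_j\operatorname{holim}_k\Gamma\big(W_k\times_WW_j,\ M\otimes\mathbb L_{W_k\times_WW_j/W_j}\big).$$
The augmented simplicial object $W_\bullet\times_WW_j\to W_j$ is split. So the inner limit is $\Gamma(W_j,M\otimes\mathbb L_{W_j/W_j})=0$. Thus $\Phi$ satisfies descent for atlases.

On derived affine schemes over $Y$, the functor $\Phi$ is an étale hypersheaf, because it is quasi-coherent on each small étale site. Its right Kan extension $\Phi'$ therefore sends colimits of derived stacks to limits. Both $\Phi$ and $\Phi'$ satisfy descent for atlases, so $\Phi\simeq\Phi'$ by induction on geometricity. Now use $Y=\operatorname{colim}X_k$. ∎

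Hence $\tau$ is a section of $E\otimes\mathbb L_Y$, that is, a map $\tau:\mathbb T_Y\to E$.

**Lemma 3.2.** The map $\tau:\mathbb T_Y\to E$ is an equivalence.

*Proof.* Both complexes are perfect, so it suffices to check this at a point $x\in X_0(F)$ with $F$ algebraically closed. Let $U_m$ be the tangent space of $X_m$ at the totally degenerate simplex on $x$. The normalized chain complex $NU$ is the fibre $E_{0,x}$. The maps $X_m\to Y$ induce a map $c:NU\to x^*\mathbb T_Y$.

We first show that $c$ is an equivalence. The horn maps are smooth, so $X_\bullet(F[\varepsilon])\to X_\bullet(F)$ is a Kan fibration, where $\varepsilon^2=0$. Its fibre over $x$ is $U$. Both rings are strictly henselian, so $|U|$ is the homotopy fibre of $Y(F[\varepsilon])\to Y(F)$. Thus $c$ is an isomorphism on cohomology in degrees $\le0$. Neither side has cohomology in positive degrees, because $Y$ is smooth.

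Restriction along the simplicial map $\mathrm{Spec}\,F\to X_\bullet$ gives a commutative square
$$\begin{array}{ccc}\Gamma(Y,E\otimes\mathbb L_Y)&\longrightarrow&\mathrm{Tot}(E\otimes_A\Omega^1_A)\\ \downarrow&&\downarrow\\ \mathrm{Hom}(x^*\mathbb T_Y,NU)&\xrightarrow{\ -\circ c\ }&\mathrm{Tot}(NU\otimes U^\vee)=\mathrm{Hom}(NU,NU).\end{array}$$
Here $x^*E$ is identified with $NU$ by the maps $E_{k,x}\to E_{0,x}$ induced by $[k]\to[0]$. These form a levelwise quasi-isomorphism to the constant cosimplicial object. They send $[\mathrm{id}_{[m]},v]$ to the class of $v$ in $N_mU$.

So the right vertical map sends $\tau$ to the identity, with the sign convention of Lemma 2.3. Therefore $\tau_x\circ c\simeq\mathrm{id}$, and $\tau_x$ is an equivalence. ∎

**Proof of A(1).** The statements about $E$ are Lemma 2.2. Filter $B_k$ by symmetric degree. On the graded pieces, $A_l\otimes_{A_k}B_k\to B_l$ is a symmetric power of a homotopy equivalence. Hence this map is a quasi-isomorphism.

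**Proof of A(2).** For a connective complex $M$ with a map $a:M\to\mathcal O$, let
$$\mathrm{Kos}(M,a)=\mathcal O\otimes^{\mathbb L}_{\mathrm{Sym}M}\mathcal O,$$
where the two augmentations are $0$ and $a$. This is the universal algebra equipped with a null-homotopy of $a$.

A lift of $g:S\to Y$ to $\mathrm{dCrit}(f)$ is a null-homotopy of $g^*d_{\rm dR}f:g^*\mathbb T_Y\to\mathcal O_S$. Hence
$$\mathrm{dCrit}(f)=\mathrm{Spec}_Y\mathrm{Kos}(\mathbb T_Y,d_{\rm dR}f).$$
Formula (3) is the standard functorial model of $\mathrm{Kos}(E,df)$. Its universal null-homotopy is $s:e\mapsto e^+$, which satisfies $\delta s+s\delta=df$.

We have $(df\otimes1)(\tau)=d_{\rm dR}f$ in $\mathrm{Tot}\,\Omega^1_A$. By Lemmas 3.1 and 3.2, $\tau$ is therefore an equivalence $(\mathbb T_Y,d_{\rm dR}f)\simeq(E,df)$ of complexes over $\mathcal O_Y$. It follows that $\mathrm{dCrit}(f)\simeq\mathrm{Spec}_YB$. The pullback of this stack to $X_\bullet$ is $Z_\bullet$. Colimits of stacks commute with pullback, so $\mathrm{Spec}_YB\simeq|Z_\bullet|$.

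**Proof of A(3).** We recall the definition of the canonical structure [PTVV, Thm. 2.9], [Ca]. The Liouville form of $T^*Y$ pulls back to $\alpha$ along any section $\alpha$. Together with $d_{\rm dR}^2=0$, this gives the Lagrangian structures on the zero section and on the graph of $d_{\rm dR}f$.

On the intersection $p:\mathrm{dCrit}(f)\to Y$, the two pullbacks of the Liouville form are joined by a path from $0$ to $d_{\rm dR}p^*f$. This path is the image of the universal null-homotopy
$$h\in\Gamma(\mathrm{dCrit}(f),p^*\mathbb L_Y)=\Gamma(Y,B\otimes\mathbb L_Y)$$
under $p^*\mathbb L_Y\to\mathbb L_{\mathrm{dCrit}(f)}$. Applying $d_{\rm dR}$ gives a loop of closed $2$-forms, which is the symplectic structure. The order of the two Lagrangians fixes its overall sign.

Under the equivalence of A(2), $h=s\circ\tau$. By naturality in Lemma 3.1, its image in $\mathrm{Tot}(B\otimes_A\Omega^1_A)$ is
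$$(s\otimes1)(\tau)=\lambda,\qquad\text{with}\qquad D\lambda=d_{\rm dR}f.$$

Each $A_k$ is smooth, and $B_k$ is freely generated over it by projective modules in negative degrees. So the strict de Rham algebra of $B_k$ computes the derived one. The de Rham complex sends colimits of stacks to limits. Hence the canonical closed $2$-form is represented by $d_{\rm dR}\lambda$, with no higher terms. In particular this form is nondegenerate.

**Proof of A(4).** Lemma 2.3 gives $B$ a strict universal property. Maps $B\to R$ of cosimplicial commutative dg $A$-algebras correspond to elements
$$\mu\in\mathrm{Tot}(R\otimes_A\Omega^1_A)^{-1}\quad\text{with}\quad D\mu=d_{\rm dR}f\quad\text{and}\quad\mu_m=0\text{ for }m>n,$$
and $\mu$ is the image of $\lambda$. To see this, let $\phi:\widetilde E\to R$ be the map corresponding to such a $\mu$. It satisfies $\delta\phi+\phi\delta=df$ and vanishes below degree $-n$. So it also kills $\delta\widetilde E^{-n-1}$, and it factors through $E$.

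Take $R=\mathcal O(Z\times G^\bullet)$ and $\mu=\lambda_{T^*[-1]X}-\lambda_{T^*[-1]BG}$, in the notation of [BSS, §6.1]. The three identities stated there say that $D\mu=d_{\rm dR}f$. We obtain a map $B\to R$ sending $\lambda$ to $\mu$.

In level zero, $E_0=(\mathcal O(X)\otimes\mathfrak g\to T_X)$ and the map is the identity on generators. Both $B$ and $R$ are homotopy cartesian, so the map is a quasi-isomorphism in every level. ∎

**Remark.** Lemmas 2.1–3.2 do not use characteristic zero. So A(2) holds over any field if $B_k$ is replaced by $\mathrm{Kos}(E_k,df)$, formed in simplicial commutative rings.

## 4. Proof of Theorem B

An *$n$-shifted pairing* of simplicial vector bundles $W$ and $V$ is a normalized cocycle in $N^n(W^\vee\otimes V^\vee)$. Equivalently, it is a fibrewise linear simplicial map from $W\otimes V$ to the $n$-th Eilenberg–Mac Lane object of the ground field. The *$n$-dual* of $V$ is the object representing such pairings with $V$ [Ro].

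**Proof of B(1).** Define
$$V^{n*}_k=(E_k^{-n})^\vee.$$
By Lemma 2.2 this is a simplicial vector bundle. Its fibre at $x$ is the space of $n$-cocycles of $\widetilde E_x^\vee$.

Simplicial bundle maps $W\to V^{n*}$ are the same as cosimplicial chain maps $\widetilde E\to W^\vee[n]$. By Lemma 2.3, these are exactly the $n$-shifted pairings. The universal pairing is $\langle\phi,v\rangle=\epsilon_n\phi[\mathrm{id}_{[n]},v]$.

It remains to check (K). The complex $\widetilde E_x(\Lambda^k_i)$ is the colimit of the complexes attached to the faces of the horn. So $V_x^{n*}(\Lambda^k_i)$ is the space of $n$-cocycles of $\widetilde E_x(\Lambda^k_i)^\vee$. Consider the exact sequence
$$0\to J\to\widetilde E_x^\vee\to\widetilde E_x(\Lambda^k_i)^\vee\to0.$$
Both $\Delta^k$ and $\Lambda^k_i$ are cones with apex $i$, so $J$ is acyclic by Lemma 2.1. Therefore restriction of $n$-cocycles is surjective, and its kernel is the image of $J^{n-1}\to J^n$.

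The horn contains all simplices of dimension less than $k-1$. Hence $J^{n-1}=0$ for $k>n$, and the restriction is then bijective.

**Proof of B(2).** Put $P_\bullet=T^{n*}X_\bullet$, with projection $\pi$. Define a $1$-form on $P_n$ by
$$\ell_\phi(u)=\langle\phi,d\pi(u)\rangle.$$
The pairing is a normalized cocycle, so $\ell$ is normalized and $\partial\ell=0$. The same then holds for the closed form $d_{\rm dR}\ell$.

Nondegeneracy means the following [CZ]. For $z\in P_0$, let $U'$ be the simplicial tangent space of $P_\bullet$ at $z$. The pairing on $NU'$ obtained from $d_{\rm dR}\ell$ and the shuffle map must be perfect on homology.

Let $x=\pi(z)$. There is an exact sequence of simplicial vector spaces
$$0\to W\to U'\to U\to0,$$
where $U$ is the simplicial tangent space at $x$ and $W$ is the fibre of $P_\bullet$ over $x$. The form $\ell$ is linear in $\phi$ and kills vertical vectors. So $d_{\rm dR}\ell(w,u)=\langle w,d\pi(u)\rangle$ for vertical $w$, and in particular $W$ is isotropic.

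We thus get a map from $0\to NW\to NU'\to NU\to0$ to its shifted dual sequence. The two outer components are induced by $\langle-,-\rangle$. Whenever the $n$-dual of a VB $n$-groupoid exists, its evaluation pairing is perfect on homology [Ro, Preface, Thm. 2]; this is a form of the Eilenberg–Zilber theorem. The five lemma finishes the proof.

**Proof of B(3).** By Lemma 3.2, the stack $T^*[n]Y$ classifies maps $E\to\mathcal O[n]$. The cosimplicial chain map
$$E\to E^{-n}[n]\subset\mathcal O(P_\bullet)[n]$$
therefore defines a map $|P_\bullet|\to T^*[n]Y$ over $Y$. The Liouville form pulls back to the image of $\tau$, which is $\ell$.

Both stacks are smooth and geometric. So it suffices to show that the map is an equivalence on points over ordinary strictly henselian rings $R$. By (K), the map $P_\bullet(R)\to X_\bullet(R)$ is a Kan fibration. Let $x\in X_0(R)$, and let $U$ be the simplicial projective $R$-module of tangent vectors at $x$. The fibre over $x$ is
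$$k\longmapsto\big\{\text{chain maps }N(R[\Delta^k]\otimes U)\to R[n]\big\}.$$

The complexes $N(R[\Delta^\bullet]\otimes U)$ form a cosimplicial resolution of $NU=x^*E$. So this simplicial set is the standard model of $\mathrm{Map}(x^*E,R[n])$. That space is the fibre of $T^*[n]Y(R)\to Y(R)$, and our map induces the standard identification. Since $X_0(R)\to\pi_0Y(R)$ is onto, the proof is complete. ∎

## 5. Proof of Theorem C

### 5.1 Differentiation

We use Pridham's differentiation functor [P2]; see [CdH] for simplicial manifolds. Let $C'$ be a commutative dg algebra in nonnegative degrees, which we call *ghost degrees*. Its denormalization is the cosimplicial commutative algebra
$$(\mathcal DC')_k=\big\{\text{degree-zero cocycles in }C'\otimes\Lambda[\vartheta_0,\dots,\vartheta_k]\big\},\qquad|\vartheta_i|=-1,\quad d\vartheta_i=1.$$
Setting $\vartheta_0=0$ gives an algebra isomorphism
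$$(\mathcal DC')_k\cong\bigoplus_jC'^j\otimes\Lambda^j(\vartheta_1,\dots,\vartheta_k).\tag{5}$$
It is natural for the subcategory $\Delta_0\subset\Delta$ of maps that preserve $0$. This is the Dold–Kan functor with its shuffle product, and $N\mathcal DC'$ with the cup product is naturally $C'$ [CC].

The functor $\mathcal D$ has a left adjoint, which we denote by $\mathrm{CE}$. Put $(C,Q)=\mathrm{CE}(A)$. Likewise, $\mathcal D$ sends dg $C$-modules in nonnegative degrees to cosimplicial $A$-modules. This functor has a left adjoint, again written $\mathrm{CE}$, which we apply termwise to complexes. Square-zero extensions are preserved by $\mathcal D$, so $\mathrm{CE}(\Omega^1_A)=\Omega^1_C$.

Let $I_k=\ker(A_k\to A_0)$ and $\overline M=M/IM$. Part (a) of the next lemma is known [P2, CdH]. We include the proof, which follows Pridham and uses Ševera's odd line [Še], because we need its version for modules.

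**Lemma 5.1.** Let $M$ be a cosimplicial $A$-module that is levelwise finitely generated and projective.

(a) $C\cong\mathrm{Sym}_{A_0}N(I/I^2)$ as a graded algebra.

(b) $\mathrm{CE}(M)\cong C\otimes_{A_0}N\overline M$ as a graded module.

(c) Canonically $\mathrm{CE}(M)/C^{>0}\mathrm{CE}(M)=N\overline M$, and the unit of the adjunction reduces to the projection $M\to\overline M$.

*Proof.* (a) Let $S$ be a graded commutative algebra in nonnegative degrees, with zero differential. Graded algebra maps $C\to S$ correspond to dg algebra maps $C\to S[\vartheta]^{\ge0}$, where $d\vartheta=1$. These correspond to cosimplicial maps $A\to\mathcal D(S[\vartheta]^{\ge0})$.

Setting $\vartheta=0$ and using (5) identifies the target with $[k]\mapsto(\mathcal DS)_{[0]*[k]}$. The functor $[k]\mapsto[0]*[k]$ is left adjoint to the inclusion $\Delta_0\subset\Delta$. So graded maps $C\to S$ correspond to $\Delta_0$-natural algebra maps $A\to\mathcal DS$.

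The Dold–Kan decomposition of a cosimplicial vector space $W$ is $W_k=\bigoplus\iota_*N^jW$, with the sum over injections $\iota:[j]\to[k]$ in $\Delta_0$. Noninjective maps out of $[j]$ kill $N^jW$. Hence $\Delta_0$-natural linear maps are the same as graded maps of normalizations.

Over $\Delta_0$, the vertex $0$ makes $A$ a diagram of augmented $A_0$-algebras. Since $N(I/I^2)$ is projective over $A_0$, the map $I\to I/I^2$ has a $\Delta_0$-natural $A_0$-linear section. By smoothness, the induced map $\mathrm{Sym}_{A_0}(I/I^2)\to A$ is an isomorphism modulo every power of the augmentation ideals.

By (5), the augmentation ideal of each $(\mathcal DS)_k$ is nilpotent. So the maps $A\to\mathcal DS$ above correspond to pairs consisting of an algebra map $A_0\to S^0$ and a graded $A_0$-linear map $N(I/I^2)\to S$. This proves (a).

(b) Let $S$ now be a graded $C$-module in nonnegative degrees. The same adjunctions identify graded module maps $\mathrm{CE}(M)\to S$ with $\Delta_0$-natural $A$-linear maps $M\to\mathcal DS$.

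Choose a $\Delta_0$-natural $A_0$-linear section $\overline M\to M$. Since $M$ is levelwise projective, $A\otimes_{A_0}\overline M\to M$ is an isomorphism modulo every power of $I$. So these maps correspond to graded $A_0$-linear maps $N\overline M\to S$.

(c) Apply the adjunction to complexes of $A_0$-modules, regarded as $C$-modules through $C\to A_0$. ∎

Since $N\overline{\Omega^1_A}=E_0^\vee$, the algebra $C$ is freely generated over $A_0$ by the ghosts $(E_0^{-j})^\vee$ in degrees $j=1,\dots,n$. It is the Chevalley–Eilenberg algebra of the Lie $n$-algebroid of $X_\bullet$. Moreover, $\Omega^1_C$ is a finitely generated projective graded module. Its dual $\Theta=\mathrm{Der}(C)$ satisfies $\Theta/C^{>0}\Theta=E_0$.

The perturbative BV algebra is $\mathrm{Sym}_C(\Theta[1])$. Its differential is $Q$ on $C$ and
$$\xi^+\longmapsto\xi(f)-[Q,\xi]^+$$
on the antifields. Up to the sign convention for the antibracket, this is the bracket with the master action $f+Q$. Let $F^p$ be the ideal generated by $C^{\ge p}$. We define $\mathrm{BV}(f)$ to be the degreewise completion for this filtration. For $n\le1$ the filtration is finite and completion changes nothing. The form $\lambda_{\rm BV}$ is the identity element of $\Theta\otimes_C\Omega^1_C$ with its first factor shifted.

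### 5.2 Proof of C(1)

The adjunction $\mathrm{CE}\dashv\mathcal D$ applies equally to algebras with an additional internal grading and differential $\delta$. By the universal property of (3),
$$\mathrm{CE}(B)=\mathrm{Sym}_C\big(\mathrm{CE}(E)[1]\big),$$
with the Koszul differential. Let $\mathcal B$ be its total complex, formed with products over the ghost degree. Normalizing the unit $B\to\mathcal D\,\mathrm{CE}(B)$ defines $\mathrm{vE}:\mathrm{Tot}\,B\to\mathcal B$. The unit extends to a map $\Omega^\bullet_B\to\mathcal D\,\Omega^\bullet_{\mathrm{CE}(B)}$. So $\mathrm{vE}$ extends to forms and commutes with $d_{\rm dR}$.

In the same way, $\tau$ gives a cocycle of degree zero
$$\mathrm{vE}(\tau)\in\mathrm{Tot}\big(\mathrm{CE}(E)\otimes_C\Omega^1_C\big)=\mathrm{Hom}_C\big(\Theta,\mathrm{Tot}\,\mathrm{CE}(E)\big).$$
Call this chain map $\psi$. It commutes with the maps $df$ to $C$, because $(df\otimes1)\tau=d_{\rm dR}f$.

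Hence $\psi$ induces a map of Koszul algebras. This map sends $F^p$ into ghost degrees $\ge p$, so it extends to $\Psi:\mathrm{BV}(f)\to\mathcal B$. Since $\lambda=(s\otimes1)\tau$, we have $\Psi(\lambda_{\rm BV})=\mathrm{vE}(\lambda)$ by construction.

Filter $\Theta$ by $C^{\ge p}\Theta$, and filter $\mathrm{Tot}\,\mathrm{CE}(E)$ by ghost degree. By Lemma 5.1(b),
$$\mathrm{gr}\,\psi:C\otimes_{A_0}E_0\longrightarrow(\mathrm{CE}(E),\delta)$$
is a map of bounded complexes of projective graded $C$-modules. By Lemma 5.1(c), its reduction modulo $C^{>0}$ is a map $E_0\to\bigoplus_pN^p\overline E$ with values in $N^0\overline E=E_0$.

This reduction is obtained from $\tau$ by applying $E_k\to E_0$ and restricting forms to $X_0$. As computed in Lemma 3.2, it is the identity of $E_0$. For $p>0$ the complex $N^p\overline E$ is acyclic, because $\overline E$ is levelwise quasi-isomorphic to the constant object $E_0$. So the cone of $\mathrm{gr}\,\psi$ is acyclic modulo $C^{>0}$.

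Filter this cone by the ideals $C^{\ge p}$. The filtration is finite in each ghost degree. Its graded pieces are the tensor products of the reduced cone with the flat $A_0$-modules $C^p$. Hence the cone is acyclic. Being a bounded complex of projectives, it is contractible.

So $\mathrm{gr}\,\psi$ and all its symmetric powers are homotopy equivalences. Filtering by symmetric degree shows that $\mathrm{gr}\,\Psi$ is a quasi-isomorphism. The filtrations on $\mathrm{BV}(f)$ and $\mathcal B$ start at $p=0$ and are complete. Hence $\Psi$ is a quasi-isomorphism. ∎

### 5.3 Proof of C(2)

The surjection operad acts naturally on $\mathrm{Tot}\,R$ for every cosimplicial commutative dg algebra $R$, by the interval-cut formulas of [BF]. The Barratt–Eccles operad acts through it. The operations of degree zero are the permuted cup products. An operation of degree $-e$ sends $c_i\in N^{p_i}R$ to a signed sum of products
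$$\alpha_{1*}c_1\cdots\alpha_{r*}c_r\in R_p,\qquad p=p_1+\dots+p_r-e,\tag{6}$$
with the $\alpha_i$ in $\Delta$. A commutative dg algebra is an algebra over these operads on which all operations of negative degree vanish.

By naturality, $\mathrm{vE}$ is a strict morphism to $\mathrm{Tot}\,\mathcal D\,\mathrm{CE}(B)=\mathcal B$. The parts of ghost degree $\ge j$ form a multiplicative filtration of $\mathcal D\,\mathrm{CE}(B)$ by cosimplicial ideals. By (5), $N^{p_i}$ lies in filtration $p_i$, and filtration $p+1$ vanishes in level $p$. So (6) is zero for $e>0$. The operad action on $\mathcal B$ is therefore the one given by its commutative product. (A similar vanishing of $\cup_1$-products for tori goes back to [GM].)

For the map of [BSS, §7], take $R=\mathcal O(Z\times G^\bullet)$ and the cosimplicial ideal $J_k=\ker(R_k\to R_0)$. A normalized $p$-cochain vanishes at the identity in each of its $p$ group variables, so $N^pR\subset(J_p)^p$. Thus (6) lies in $(J_p)^{p+e}$.

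In level $p$, the map of [BSS] is a sum of $p$-fold derivatives at the identity of $G^p$. It therefore kills $(J_p)^{p+1}$, and hence every operation of negative degree. It is also a morphism of unital dg algebras for the cup product [BSS, §7]. So it is a strict morphism of $E_\infty$-algebras. ∎

## 6. Strict actions do not suffice

In [BSS] the transition maps of the cosimplicial algebra are isomorphisms. In Theorem A they are quasi-isomorphisms. This weakening is necessary.

**Proposition 6.1.** There is a smooth $3$-groupoid $X_\bullet$ such that $\mathrm{dCrit}(0)\to|X_\bullet|$ is not presented by any cosimplicial commutative dg $A$-algebra $R$ whose maps $A_l\otimes_{A_k}R_k\to R_l$ are isomorphisms.

*Proof.* Let $X_k$ be the scheme of pairs $(a,b)$ of normalized cochains on $\Delta^k$, of degrees $2$ and $3$, such that
$$\partial a=0,\qquad\partial b=a\cup a.$$
The relative cochain complex of $(\Delta^k,\Lambda^k_i)$ is $\mathbb K\xrightarrow{\sim}\mathbb K$, in degrees $k-1$ and $k$. Extend first $a$ and then $b$ over the horn. This shows that the horn maps are $\mathbb A^1$-bundles for $k=2,3$ and isomorphisms otherwise. So $X_\bullet$ is a smooth $3$-groupoid, with $X_0=X_1=\mathrm{Spec}\,\mathbb K$.

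Cosimplicial algebra maps $A\to\mathcal DC'$ are the solutions of the same equations in $N\mathcal DC'=C'$. Hence $C=\mathbb K[a,b]$, with $Qa=0$ and $Qb=a^2$. Since $Q$ has no linear part, $H^{-2}(E_0)=\mathbb K$. On the other hand, $\Theta^{-2}=\mathbb K\,\partial_a$ and $[Q,\partial_a]=-2a\,\partial_b\ne0$. Thus $H^{-2}(\Theta)=0$.

Suppose that $R$ exists. Since $A_1=A_0$, the codegeneracy $R_1\to R_0$ is an isomorphism, so the two cofaces $R_0\to R_1$ coincide. Every cocycle of $R_0$ is then a cocycle of $\mathrm{Tot}\,R$. So $H^*(\mathrm{Tot}\,R)\to H^*(R_0)$ is onto.

This map is the restriction of functions from $\mathrm{dCrit}(0)$ to its fibre over $X_0$, so it does not depend on the model. Since $f=0$, the module $E[1]$ is a direct summand of $B$. Hence $H^*(\mathrm{Tot}\,E)\to H^*(E_0)$ is onto as well.

But this last map factors through $H^*(\mathrm{Tot}\,\mathrm{CE}(E))$, which equals $H^*(\Theta)$ by §5.2. In degree $-2$ this is a contradiction. ∎
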